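\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\begin{document}

\title{Edge-statistics on hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alon, Hefetz, Krivelevich and Tyomkyn conjectured that, for $0<\ell<\binom k2$, at most a $1/e+o_k(1)$ fraction of the $k$-vertex subsets of a large graph can span exactly $\ell$ edges, and they asked whether the same is true for $r$-uniform hypergraphs. The answer is now known to be positive for every fixed $r$.

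We show that for growing $r$ it is negative, and that no bound below $1$ survives. For every $r$ with $k^{3/4}\log^5k\le r<k$ there are an integer $0<\ell<\binom kr$ and arbitrarily large $r$-uniform hypergraphs in which a $1-o_k(1)$ fraction of the $k$-sets span exactly $\ell$ edges. Unless $r$ is very close to $k$, almost all $k$-sets can even be made to induce designs. We also show that the inducibility of a single edge tends to $1$ if and only if $r/k\to1$.

The main construction combines polynomial interpolation and lattice rounding with the accidental symmetries of a random vertex subset.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, on at least $k$ vertices. Choose a $k$-subset $A$ of $V(G)$ uniformly at random, and let $X_{G,k}$ be the number of edges contained in $A$. The maximum of $\Pb(X_{G,k}=\ell)$ over all $n$-vertex $r$-graphs does not increase with $n$. Its limit is the \emph{edge-inducibility} $\ind_r(k,\ell)$. Empty and complete hypergraphs give the value $1$ for $\ell=0$ and $\ell=\binom kr$, and we call every other $\ell$ between these two \emph{non-trivial}. A random $r$-graph of density $\binom kr^{-1}$ shows that $\ind_r(k,1)\ge1/e$. How sharply can the number of edges in a random subset be concentrated on a non-trivial value?

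This problem was introduced by Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}. They proved that $\ind_2(k,\ell)$ is bounded away from $1$ for all non-trivial $\ell$, and their Edge-statistics Conjecture predicted the bound $1/e+o_k(1)$. Their Large Inducibility Conjecture predicted the same bound for the inducibility, in the sense of Pippenger and Golumbic~\cite{PG}, of every $k$-vertex graph that is neither complete nor empty. Both conjectures follow from the combined work of Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}. Sharper bounds in various ranges of $\ell$ appear in~\cite{Gre,GK,KS}.

The paper~\cite{AHKT} also asks whether the two conjectures extend to hypergraphs. Jain, Kwan, Mubayi and Tran~\cite{JKMT} proved that they do when $r$ is fixed and $k\to\infty$. The constant $1/e$ does not depend on $r$, and for small $\ell$ the uniformity may in fact be very large: Fox and Sauermann~\cite{FS} showed that
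\begin{equation}\label{eq:FS}
\ind_r(k,\ell)\le\frac{k}{k-r\ell}\cdot\frac1e\qquad\text{for all $r$, $k$ and }1\le\ell<k/r .
\end{equation}
In particular, $\ind_r(k,1)\to1/e$ whenever $r=o(k)$. The authors of~\cite{JKMT} asked whether, for all $r$ and $k$, the largest non-trivial edge-inducibility is attained at $\ell=1$. If it were, the Edge-statistics Conjecture would hold for all $r=o(k)$.

Our main result shows that the conjecture fails well inside this range, and that the true value there is $1-o_k(1)$.

\begin{theorem}\label{thm:main}
For every sufficiently large $k$ and every $r$ with $k^{3/4}\log^5k\le r<k$ there is an integer $0<\ell<\binom kr$ such that
$$
\ind_r(k,\ell)\ge1-k^{-1/9}.
$$
\end{theorem}

Together with~\eqref{eq:FS}, this answers the question of~\cite{JKMT} in the negative. It also shows that the theorem of~\cite{AHKT} bounding edge-inducibilities away from $1$ has no analogue that is uniform in $r$. Theorem~\ref{thm:main} is the combination of two results. The first is the heart of the paper and gives more than a constant number of edges. An $r$-graph is a \emph{$\tau$-design} if all $\tau$-sets of vertices lie in the same number of edges.

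\begin{theorem}\label{thm:design}
Let $k$ be sufficiently large and let $\min\{r,k-r\}\ge k^{3/4}\log^5k$. Then there are an integer $0<\ell<\binom kr$ and arbitrarily large $r$-graphs $G$ with the following property. With probability at least $1-e^{-\log^2k}$, a random $k$-subset of $V(G)$ induces a $\lfloor\log k\rfloor$-design with exactly $\ell$ edges.
\end{theorem}

Note that the exceptional $k$-sets cannot be avoided: by Ramsey's Theorem, every large $r$-graph has a $k$-set that is complete or empty.

The second result deals with the uniformities close to $k$, where a single edge is already a counterexample.

\begin{theorem}\label{thm:one}
Let $1\le r<k$ and put $\varepsilon=1-r/k$. Then $\ind_r(k,1)\le1-\varepsilon^2/8$. Moreover, if $\varepsilon\le1/2$, then
$$
\ind_r(k,1)\ge1-6\sqrt\varepsilon\,\log(1/\varepsilon).
$$
In particular, $\ind_r(k,1)\to1$ if and only if $r/k\to1$.
\end{theorem}

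There is only one $r$-graph with $k$ vertices and one edge, so the Large Inducibility Conjecture also fails for $r=k-o(k)$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:design} if $k-r\ge k^{3/4}\log^5k$, and from Theorem~\ref{thm:one} otherwise. The table below lists the values up to $o_k(1)$. The maximum is over non-trivial $\ell$, and $\delta>0$ is fixed.

\medskip
\begin{center}
\begin{tabular}{| c | c | c | c | c |}
\hline
$r$ & const. & $[k^{3/4}\log^5k,\ o(k)]$ & $[\delta k,\ (1-\delta)k]$ & $k-o(k)$\\ \hline
$\max_\ell\ind_r(k,\ell)$ & $1/e$ & $1$ & $1$ & $1$\\ \hline
$\ind_r(k,1)$ & $1/e$ & $1/e$ & $\le1-\delta^2/8$ & $1$\\ \hline
\end{tabular}
\end{center}
\medskip

Let us describe the proof of Theorem~\ref{thm:design}. We colour the vertices of $G$ with about $\sqrt k$ colours and classify $r$-sets by their numbers of vertices of each colour. The colour counts of $A$ lie in a small box with high probability. Hence a constant number of edges amounts to a finite system of linear equations, with one unknown for each class of $r$-sets. Real solutions are easy to find, but a hypergraph requires a solution in $\{0,1\}$. We gain room by observing that some colour classes of $A$ happen to be split exactly in half by a fixed bipartition. These coincidences divide many classes of $r$-sets into $2^L$ exactly equal parts, for a large $L$, so it suffices to solve the system in multiples of $2^{-L}$. We do this by joining a real solution to an integer one with short linear relations, and rounding the coefficients of the relations.

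The strategy of combining a fractional solution, an integral solution and local relations comes from design theory; see Graver and Jurkat~\cite{GJ}, Wilson~\cite{Wil}, Keevash~\cite{Kee} and, closest to our setting, Kuperberg, Lovett and Peled~\cite{KLP}. The general theorem of~\cite{KLP} needs a symmetry group acting transitively on the unknowns. Our classes have very different sizes, and we do not use that theorem. The construction for Theorem~\ref{thm:one} adapts Pikhurko's recursive Tur\'an systems~\cite{Pik}, which were motivated by the covering codes of Lenz, Rashtchian, Siegel and Yaakobi~\cite{LRSY}.

\subsection{Notation}

Logarithms are natural and $(x)_i=x(x-1)\cdots(x-i+1)$. For $B\subseteq V(G)$ we write $e(B)$ for the number of edges inside $B$. The indicator function of a point $j$ is $\delta_j$, and $\|y\|_1=\sum_j|y(j)|$. Asymptotic notation refers to $k\to\infty$, and all implied constants are absolute.

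Section~\ref{sec:prelim} fixes the parameters and collects estimates on binomial coefficients and interpolation. Theorem~\ref{thm:design} is proved in Section~\ref{sec:design} and Theorem~\ref{thm:one} in Section~\ref{sec:one}. Section~\ref{sec:remarks} contains open problems.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $k$ and $r$ are as in Theorem~\ref{thm:design}. Put
\begin{gather*}
Q=\lceil\sqrt k\log^3k\rceil,\qquad m=\frac k{2Q},\qquad w=2\lceil k^{1/4}\rceil,\qquad d=2w,\qquad t=\lceil m\rceil+\frac w2,\\
L=\lceil k^{1/4}\log^2k\rceil,\qquad \lambda=\frac r{2Q},\qquad\mu=\min\{\lambda,t-\lambda\},\qquad n_0=2Qt,\qquad T=2Qd .
\end{gather*}
There will be $2Q$ colours. A typical $k$-set has about $m$ vertices of each colour, and a typical $r$-set has about $\lambda$. We have $2t\le k$, $T\le n_0\le2k$ and $\mu\ge\min\{r,k-r\}/(2Q)\ge\frac13k^{1/4}\log^2k$. Consequently
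\begin{equation}\label{eq:scales}
k^{O(d)}=e^{o(\mu)},\qquad k^{O(d)}=2^{o(L)}\qquad\text{and}\qquad k^{O(T)}=e^{o(\mu Q)} .
\end{equation}

We begin with three facts about binomial coefficients.

\begin{lemma}\label{lem:binom}
Let $0\le a\le t$ and $h\ge1$ be integers.
\begin{itemize}
\item[(i)] If $|a'-a|\le h$, then $\binom t{a'}\le k^h\binom ta$.
\item[(ii)] The numbers $\binom t{a'}$ with $0\le a'\le t$ and $|a'-a|\le h$ have a positive common multiple which is at most $k^{2h}\binom ta$.
\item[(iii)] Let $0\le y<x\le t'$ be integers with $D:=x-y\ge\mu/2$ and $\min\{y,t'-x\}\le2\mu$. Then every integer $i\in[D/4,D/2]$ satisfies
$$
\binom{t'}{x-i}\binom{t'}{y+i}\ge e^{\mu/200}\binom{t'}x\binom{t'}y .
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $\binom t{a+i}=\binom ta(t-a)_i/(a+i)_i$ and $\binom t{a-i}=\binom ta(a)_i/(t-a+i)_i$. This gives (i). For (ii), multiply $\binom ta$ by $(t-a)_{\min\{h,t-a\}}\,(a)_{\min\{h,a\}}$.

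For (iii), increasing $i$ by one multiplies the left hand side by
$$
\frac{x-i}{y+i+1}\cdot\frac{t'-y-i}{t'-x+i+1}.
$$
In each fraction the numerator exceeds the denominator by $D-2i-1$, so both are at least $1$ when $i+1\le D/2$. When $i<D/4$, this excess is at least $D/3$ and one of the denominators is at most $2\mu+D/4+1\le5D$. The total gain is therefore at least $(16/15)^{D/4}\ge e^{\mu/200}$.
\end{proof}

A \emph{profile} is a vector $j=(j_1,\dots,j_{2Q})=(u_1,v_1,\dots,u_Q,v_Q)\in\{0,\dots,t\}^{2Q}$ with sum $r$. We write $\rho_b=u_b+v_b$ and $s_b=\rho_1+\dots+\rho_b$, so that $s_0=0$ and $s_Q=r$. The \emph{weight} of $j$ is
$$
W(j)=\prod_{c=1}^{2Q}\binom t{j_c}.
$$
It counts the $r$-sets of profile $j$ in a set with $t$ points of each colour. Hence $\sum_jW(j)=\binom{n_0}r$.

A profile is determined by the $2Q-1$ numbers $u_1,\dots,u_Q,s_1,\dots,s_{Q-1}$. Let $\cP$ be the space of real polynomials in these variables that have degree at most $d$ in each variable. Let $\cP_\Z\subseteq\cP$ consist of those with integer coefficients. By a \emph{measure} we mean any real function $y$ on the profiles. We put $\langle y,P\rangle=\sum_jy(j)P(j)$, and we write $y\sim y'$ if $\langle y,P\rangle=\langle y',P\rangle$ for all $P\in\cP$.

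The colour counts of a typical $k$-set will lie in the box $\cN=\{t-w,\dots,t\}^{2Q}$. For $N\in\cN$ let $|N|=\sum_cN_c$ and $P_N(j)=\prod_c(t-j_c)_{t-N_c}/(t)_{t-N_c}$. This polynomial has degree at most $w$ in each $j_c$. Since $v_b=s_b-s_{b-1}-u_b$, each of our $2Q-1$ variables affects only two of the $j_c$, and so $P_N\in\cP$. Moreover,
\begin{equation}\label{eq:PN}
W(j)P_N(j)=\prod_c\binom{N_c}{j_c},\qquad\text{and hence}\qquad\langle W,P_N\rangle=\binom{|N|}r .
\end{equation}

\begin{lemma}\label{lem:div}
For every $P\in\cP_\Z$, the number $\langle W,P\rangle$ is an integer multiple of $\binom{n_0}r/(n_0)_T$.
\end{lemma}

\begin{proof}
The number $\langle W,P\rangle$ is the sum, over all $r$-subsets $S$ of a coloured $n_0$-set, of a polynomial in the indicator variables of $S$. This polynomial has integer coefficients and degree at most $T$. A product of $i\le T$ distinct indicators sums to $\binom{n_0}r(r)_i/(n_0)_i$.
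\end{proof}

A \emph{block profile} is a vector $\rho\in\{0,\dots,2t\}^Q$ with sum $r$. It is \emph{central} if $|\rho_b-2\lambda|\le\mu/2$ for all $b$. Let $\Omega$ be the set of profiles for which $\rho$ is central and every $u_b$ is odd. All edges of our hypergraph will have their profiles in $\Omega$.

We shall interpolate on two grids. For $i\in\{0,1\}$ let $o_i$ be the least odd integer that is at least $\lambda-i\mu/2$, and define $\Gamma_i$ by the conditions
$$
u_b\in\{o_i,o_i+2,\dots,o_i+2d\}\quad(1\le b\le Q),\qquad\big|s_b-\lfloor2\lambda b\rfloor\big|\le w\quad(1\le b<Q).
$$
Thus $\Gamma_i$ is a product of $2Q-1$ sets of $d+1$ integers. At each of its points we have $|\rho_b-2\lambda|\le d+1$, while $u_b$ is within $4d$ of $\lambda-i\mu/2$ and $v_b$ is within $4d$ of $\lambda+i\mu/2$. As $d=o(\mu)$, every point of $\Gamma_i$ is a profile in $\Omega$. The next lemma shows that the profiles in $\Gamma_0$ are heavy and those in $\Gamma_1$ are light. Put $\Delta=(2^dd!)^{2Q}$.

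\begin{lemma}\label{lem:grid}
The following statements hold.
\begin{itemize}
\item[(i)] For every measure $y$ and $i\in\{0,1\}$ there is a unique measure $I_iy$ supported on $\Gamma_i$ with $I_iy\sim y$. Its values are at most $k^T\|y\|_1$ in absolute value. If $\langle y,P\rangle\in M\Z$ for all $P\in\cP_\Z$, then its values lie in $(M/\Delta)\Z$.
\item[(ii)] Every $j\in\Gamma_0$ satisfies $W(j)\ge k^{-O(T)}\binom{n_0}r$.
\item[(iii)] The weights $W(j)$, $j\in\Gamma_1$, have a positive common multiple $M_0\le k^{O(T)}e^{-\mu Q/200}\binom{n_0}r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $j\in\Gamma_i$ let $\Lambda_j\in\cP$ be the Lagrange polynomial that equals $1$ at $j$ and $0$ elsewhere on $\Gamma_i$. These polynomials form a basis of $\cP$, so the unique solution is $I_iy(j)=\langle y,\Lambda_j\rangle$. The product formula for $\Lambda_j$ shows that $\Delta\Lambda_j\in\cP_\Z$ and that $|\Lambda_j|\le k^T$ at every profile.

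(ii) There are at most $k^{2Q}$ profiles. By log-concavity, $W$ is largest when all coordinates lie in $\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$. The coordinates of $j$ differ from these by $O(d)$, so Lemma~\ref{lem:binom}(i) applies.

(iii) Fix $j\in\Gamma_1$. For each $b$ we have $v_b-u_b\ge\mu/2$ and $\min\{u_b,t-v_b\}\le\mu$. Applying Lemma~\ref{lem:binom}(iii) with $t'=t$ to all $Q$ pairs $(v_b,u_b)$, we find a profile of weight at least $e^{\mu Q/200}W(j)$. Hence $W(j)\le e^{-\mu Q/200}\binom{n_0}r$. Every other point of $\Gamma_1$ differs from $j$ by $O(d)$ in each coordinate, and Lemma~\ref{lem:binom}(ii) completes the proof.
\end{proof}

Finally, we relate profiles to block profiles. Put $\omega(\rho)=\prod_b\binom{2t}{\rho_b}$, which is the total weight of the profiles with block profile $\rho$. The \emph{lift} of a function $h$ on block profiles is the measure $\Phi h(j)=h(\rho)W(j)/\omega(\rho)$, where $\rho$ is the block profile of $j$. Clearly $\Phi\omega=W$ and $\|\Phi h\|_1=\|h\|_1$.

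A \emph{difference of order $a$} in direction $\eta$ is a function $\sum_{i=0}^a(-1)^i\binom ai\delta_{x+i\eta}$. Recall that on a segment $x,x+\eta,x+2\eta,\dots$, the differences of order $a$ span exactly the functions orthogonal to all polynomials of degree less than $a$. A \emph{block difference} is a difference of order $2d+1$ that is supported on block profiles and whose direction raises one coordinate by $1$ and lowers another by $1$. Put $\Delta'=((2t)_d)^Q$.

\begin{lemma}\label{lem:lift}
Every block difference $R$ satisfies $\Delta'\langle\Phi R,P\rangle\in\Z$ for all $P\in\cP_\Z$, and $\langle\Phi R,P_N\rangle=0$ for all $N\in\cN$.
\end{lemma}

\begin{proof}
We have $\langle\Phi R,P\rangle=\sum_\rho R(\rho)\,\E_\rho P$. Here, under $\E_\rho$, the $s_b$ are fixed and the $u_b$ are independent hypergeometric variables with $\E_\rho(u_b)_i=(t)_i(\rho_b)_i/(2t)_i$. This gives the first assertion. For the second, put $N'_b=N_{2b-1}+N_{2b}\ge2t-d$. By~\eqref{eq:PN} and Vandermonde's identity,
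$$
\E_\rho P_N=\prod_b\frac{\binom{N'_b}{\rho_b}}{\binom{2t}{\rho_b}}=\prod_b\frac{(2t-\rho_b)_{2t-N'_b}}{(2t)_{2t-N'_b}} .
$$
This has degree at most $d$ in each $\rho_b$, and thus degree at most $2d$ along the support of $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:design}}\label{sec:design}

The following lemma tells us what fraction of the $r$-sets of each profile to use as edges.

\begin{lemma}\label{lem:key}
There are a number $p\in[2^{-Q-2},2^{-Q-1}]$ and a function $x$ from the profiles to $[0,1]\cap2^{-L}\Z$, supported on $\Omega$, such that
\begin{equation}\label{eq:key}
\sum_jx(j)\prod_c\binom{N_c}{j_c}=p\binom{|N|}r\qquad\text{for every }N\in\cN .
\end{equation}
\end{lemma}

We first deduce the theorem from it. Let $n$ be a large multiple of $4Q$. Partition an $n$-set into $2Q$ equal colour classes $U_1,V_1,\dots,U_Q,V_Q$, and split each $U_b$ into equal halves $U_b^+$ and $U_b^-$. Choose pairwise disjoint sets $J_1,\dots,J_L\subseteq\{1,\dots,Q\}$, each of size $\lfloor Q/L\rfloor$.

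For an $r$-set $S$ let $j(S)=(|S\cap U_1|,|S\cap V_1|,\dots,|S\cap V_Q|)$. Let $\beta_i(S)\in\{0,1\}$ be the parity of $\sum_{b\in J_i}|S\cap U_b^+|$, and put $\beta(S)=\sum_{i=1}^L2^{i-1}\beta_i(S)$. Define $G$ by declaring $S$ to be an edge if and only if
$$
j(S)\in\Omega\qquad\text{and}\qquad\beta(S)<2^Lx(j(S)).
$$
An index $b$ is \emph{balanced} for a set $B\subseteq V(G)$ if $|B\cap U_b^+|=|B\cap U_b^-|$. We call $B$ \emph{good} if its vector of colour counts lies in $\cN$ and every $J_i$ contains a balanced index.

\begin{claim}\label{cl:good}
Every good set $B$ satisfies $e(B)=p\binom{|B|}r$.
\end{claim}

\begin{proof}
Let $N$ be the vector of colour counts of $B$, and fix $j\in\Omega$. For each $i$ take a balanced $b\in J_i$. Let $\pi_i$ be an involution of $B$ that exchanges $B\cap U_b^+$ with $B\cap U_b^-$ and fixes all other vertices. It permutes the $r$-subsets of $B$ of profile $j$. Since $u_b$ is odd, it changes $\beta_i$, and it preserves $\beta_{i'}$ for $i'\ne i$. Hence the $2^L$ values of $\beta$ occur equally often among these $\prod_c\binom{N_c}{j_c}$ sets. Exactly an $x(j)$ fraction of them are therefore edges, and the claim follows from~\eqref{eq:key}.
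\end{proof}

\begin{claim}\label{cl:prob}
For large $n$, with probability at least $1-e^{-\log^2k}$, the set $A\setminus Z$ is good for every $Z\subseteq A$ with $|Z|\le\log k$.
\end{claim}

\begin{proof}
It suffices that all colour counts of $A$ are within $w/4$ of $m$ and that every $J_i$ contains more than $\log k$ balanced indices. As $n\to\infty$, the joint law of the numbers $|A\cap U_b^+|$, $|A\cap U_b^-|$ and $|A\cap V_b|$ tends to that of independent Poisson variables with means $m/2$, $m/2$ and $m$, conditioned on having total $k$. The conditioning event has probability at least $1/(3\sqrt k)$, so at the cost of a factor $3\sqrt k$ we may work with the independent variables.

By Chernoff's bound, a colour count deviates from $m$ by more than $w/4$ with probability $e^{-\Omega(w^2/m)}=e^{-\Omega(\log^3k)}$. By the inequalities of Chebyshev and Cauchy--Schwarz, each index is balanced with probability $\Omega(m^{-1/2})$, independently of the others. The number of balanced indices in $J_i$ is thus binomial with mean $\Omega(Q/(L\sqrt m))=\Omega(\log^{5/2}k)$. It is at most $\log k$ with probability $e^{-\Omega(\log^{5/2}k)}$. A union bound over these $2Q+L$ events proves the claim.
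\end{proof}

Put $\ell=p\binom kr$, and let $A$ be as in Claim~\ref{cl:prob}. Then $e(A)=\ell$ by Claim~\ref{cl:good}. In particular $\ell$ is an integer, and it is non-trivial because $0<p<1$. If $Z\subseteq A$ has size $\tau=\lfloor\log k\rfloor$, then the number of edges inside $A$ that contain $Z$ is
$$
\sum_{Z'\subseteq Z}(-1)^{|Z'|}e(A\setminus Z')=p\sum_{i=0}^\tau(-1)^i\binom\tau i\binom{k-i}r=p\binom{k-\tau}{r-\tau}.
$$
So $A$ induces a $\tau$-design. This proves Theorem~\ref{thm:design}, assuming Lemma~\ref{lem:key}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By~\eqref{eq:PN}, we are looking for a measure $y=xW$ that agrees with $pW$ on every $P_N$. The measure $pW$ itself has two defects: it is not supported on $\Omega$, and its density $p$ is not a multiple of $2^{-L}$. Steps 1 and 2 deal with the first defect, and Steps 3 and 4 with the second.

\subsection*{Step 1: Moving to central block profiles}

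\begin{claim}\label{cl:central}
There is a function $g$, supported on the central block profiles and satisfying $|g-1|\le1/k$ there, such that $\omega-g\omega$ is a real linear combination of block differences.
\end{claim}

\begin{proof}
Let $\rho$ be a non-central block profile, with a largest coordinate $\rho_b$ and a smallest coordinate $\rho_{b'}$. Then $\rho_b\ge2\lambda\ge\rho_{b'}$. Hence $D:=\rho_b-\rho_{b'}>\mu/2$ and $\min\{\rho_{b'},2t-\rho_b\}\le2\mu$. Let $\rho^{(i)}$ be obtained from $\rho$ by moving $i$ units from coordinate $b$ to coordinate $b'$. Let $H$ consist of the $2d+1$ consecutive integers starting at $\lceil D/4\rceil$, so that $H\subseteq[D/4,D/2]$. Lemma~\ref{lem:binom}(iii), with $t'=2t$, gives $\omega(\rho^{(i)})\ge e^{\mu/200}\omega(\rho)$ for all $i\in H$.

By Lagrange interpolation there are numbers $c_i$ with $|c_i|\le k^{2d}$ such that $F(0)=\sum_{i\in H}c_iF(i)$ for every polynomial $F$ of degree at most $2d$. Therefore $\delta_\rho-\sum_{i\in H}c_i\delta_{\rho^{(i)}}$ is a linear combination of block differences.

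Now let $f$ be supported on the non-central block profiles. In $f\omega$, replace each $\delta_\rho$ by $\sum_{i\in H}c_i\delta_{\rho^{(i)}}$, and call the result $f'\omega$. A given block profile receives at most $Q^2t$ contributions, one for each triple $(b,b',i)$. Thus, by~\eqref{eq:scales},
$$
\max|f'|\le Q^2t\,k^{2d}e^{-\mu/200}\max|f|\le k^{-2}\max|f| .
$$
Starting from $\omega$, apply this operation repeatedly to the part that lies on non-central block profiles. That part tends to zero, and the density on each central block profile changes in total by at most $\sum_{i\ge1}k^{-2i}\le1/k$. The limit is the required $g\omega$.
\end{proof}

\subsection*{Step 2: Making every $u_b$ odd}

For an integer $a$ with $|a-2\lambda|\le\mu/2$ put $h_a(u)=\binom tu\binom t{a-u}$.

\begin{claim}\label{cl:odd}
There is a function $f_a$, vanishing at even $u$ and satisfying $|f_a(u)-2|\le k^{-2}$ at odd $u$, such that $\sum_uf_a(u)h_a(u)F(u)=\sum_uh_a(u)F(u)$ for every polynomial $F$ of degree at most $d$.
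\end{claim}

\begin{proof}
Put $K=\binom t{\lfloor a/2\rfloor}$. Both $\lfloor a/2\rfloor$ and $t-\lfloor a/2\rfloor$ are at least $\mu/2$, so $K\ge2^{\mu/2}$. For $0\le i\le d$, the sum $\sum_u(-1)^u\binom uih_a(u)$ is the coefficient of $\zeta^{a-i}$ in
$$
(-1)^i\binom ti(1-\zeta)^{t-i}(1+\zeta)^t=(-1)^i\binom ti(1-\zeta^2)^{t-i}(1+\zeta)^i .
$$
Only the terms $\zeta^{2i'}$ of $(1-\zeta^2)^{t-i}$ with $|i'-a/2|\le d$ contribute. By Lemma~\ref{lem:binom}(i), the sum is at most $k^{O(d)}K$ in absolute value.

Let $H$ consist of the first $d+1$ odd integers that are at least $a/2$, and let $\Lambda_u$, $u\in H$, be the corresponding Lagrange polynomials. The coefficients of $\Lambda_u$ in the basis $\binom{\cdot}i$ are its finite differences at $0$, and these are at most $k^{O(d)}$ in absolute value. Hence
$$
\gamma_u:=\sum_{u'}(-1)^{u'}h_a(u')\Lambda_u(u')\qquad\text{satisfies}\qquad|\gamma_u|\le k^{O(d)}K .
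$$
On the other hand, $h_a(u)\ge k^{-O(d)}K^2$ for $u\in H$. Define $f_a(u)=1-(-1)^u$ for $u\notin H$ and $f_a(u)=2+\gamma_u/h_a(u)$ for $u\in H$. The required identity holds because $\sum_{u\in H}\gamma_uF(u)=\sum_u(-1)^uh_a(u)F(u)$. Finally, $|\gamma_u|/h_a(u)\le k^{O(d)}2^{-\mu/2}\le k^{-2}$ by~\eqref{eq:scales}.
\end{proof}

Define $z_0(j)=g(\rho)W(j)\prod_bf_{\rho_b}(u_b)$ for $j\in\Omega$, and $z_0(j)=0$ otherwise. For fixed $\rho$, the weight $W(j)=\prod_bh_{\rho_b}(u_b)$ and every monomial of $\cP$ factor over $b$. Hence Claim~\ref{cl:odd} gives
\begin{equation}\label{eq:z0}
z_0\sim\Phi(g\omega),\qquad\text{while}\qquad z_0=(1+o(1))2^QW\ \text{ uniformly on }\Omega .
\end{equation}

\subsection*{Step 3: A real solution and an equivalent integer solution}

Let $M_0$ be as in Lemma~\ref{lem:grid}(iii), and put $M=M_0\Delta$ and $p_0=M(n_0)_T/\binom{n_0}r$. Then $p_0\le k^{O(T)}e^{-\mu Q/200}\le2^{-Q-2}$ by~\eqref{eq:scales}. We can therefore choose an integer multiple $p$ of $p_0$ in $[2^{-Q-2},2^{-Q-1}]$. By Lemma~\ref{lem:div}, $\langle pW,P\rangle\in M\Z$ for all $P\in\cP_\Z$.

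By Claim~\ref{cl:central} we may write $p(\omega-g\omega)=\sum_Rc_RR$, where $R$ ranges over the block differences. Let $c'_R$ be a multiple of $M\Delta'$ nearest to $c_R$, and define
$$
y^*=pW-\sum_Rc'_R\,\Phi R=p\,\Phi(g\omega)+\nu,\qquad\text{where}\qquad\nu=\sum_R(c_R-c'_R)\Phi R .
$$
The first expression for $y^*$, together with Lemma~\ref{lem:lift} and~\eqref{eq:PN}, shows that
\begin{equation}\label{eq:ystar}
\langle y^*,P\rangle\in M\Z\quad(P\in\cP_\Z)\qquad\text{and}\qquad\langle y^*,P_N\rangle=p\binom{|N|}r\quad(N\in\cN).
\end{equation}
There are $k^{O(Q)}$ block differences, and each has $\|R\|_1=2^{2d+1}$. Hence
$$
\|\nu\|_1\le k^{O(T)}M_0\le k^{O(T)}e^{-\mu Q/200}\binom{n_0}r .
$$
By Lemma~\ref{lem:grid}(i),(ii) and~\eqref{eq:scales}, it follows that $|I_0\nu(j)|=o(W(j))$ uniformly for $j\in\Gamma_0$. Now put
$$
z=pz_0+I_0\nu\qquad\text{and}\qquad y_0=I_1y^* .
$$
Both measures are supported on $\Omega$, and $z\sim y^*\sim y_0$ by~\eqref{eq:z0}. The first has density in the right range:
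\begin{equation}\label{eq:z}
\tfrac15\le z(j)/W(j)\le\tfrac35\qquad\text{for all }j\in\Omega .
\end{equation}
The second has integer density. Indeed, by~\eqref{eq:ystar} and Lemma~\ref{lem:grid}(i) its values are multiples of $M_0$, so $y_0(j)/W(j)\in\Z$ for all $j$. These integers may be very large, and it remains to move from $y_0$ to a measure close to $z$.

\subsection*{Step 4: Rounding}

An \emph{elementary difference} is a difference of order $d+1$, supported on $\Omega$, whose direction is of one of two kinds. Either it raises $u_b$ by $2$ and lowers $v_b$ by $2$, or it raises $v_b$ by $1$ and lowers $v_{b+1}$ by $1$. Among the variables of $\cP$, the first kind changes only $u_b$ and the second only $s_b$. Hence $E\sim0$ for every elementary difference $E$.

\begin{claim}\label{cl:span}
Every measure $y\sim0$ supported on $\Omega$ is a real linear combination of elementary differences.
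\end{claim}

\begin{proof}
We show that, modulo elementary differences, every $\delta_j$ with $j\in\Omega$ equals a measure supported on $\Gamma_0$. This suffices, since by Lemma~\ref{lem:grid}(i) the only measure on $\Gamma_0$ equivalent to $0$ is $0$ itself. Put $H=[o_0,o_0+2d]$. Note that if $\rho$ is central and $u_b\in H$, then both $u_b$ and $v_b=\rho_b-u_b$ lie in $[0,t]$.

Suppose first that some $u_b$ lies outside $H$. Keeping $\rho$ fixed, move $u_b$ towards $H$ by $2,4,\dots,2(d+1)$. The resulting $d+1$ points are profiles in $\Omega$, and in each of them $u_b$ is closer to $H$ than before. An elementary difference expresses $\delta_j$ in terms of these points. By induction we may assume that $u_b\in H$ for all $b$.

Next put $\sigma_b=s_b-\lfloor2\lambda b\rfloor$, so that $\sigma_0=\sigma_Q=0$. If $j\notin\Gamma_0$, choose $b$ maximizing $|\sigma_b|$. Suppose that $\sigma_b>w$; the case $\sigma_b<-w$ is symmetric. Since $\sigma_b\ge\sigma_{b-1}$ and $\sigma_b\ge\sigma_{b+1}$, we have $\rho_b\ge2\lambda-1$ and $\rho_{b+1}\le2\lambda+1$. Lower $s_b$ by $i$, where $1\le i\le d+1$, keeping the other variables fixed. Then $\rho_b$ decreases to a value at least $2\lambda-d-2$, and $\rho_{b+1}$ increases to a value at most $2\lambda+d+2$. So the new point is again a profile in $\Omega$. As $d+1=2w+1$, we have $-w\le\sigma_b-i<\sigma_b$, and so $\sum_b|\sigma_b|$ has decreased. An elementary difference expresses $\delta_j$ in terms of these $d+1$ points, and induction on $\sum_b|\sigma_b|$ completes the proof.
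\end{proof}

The profiles in the support of an elementary difference $E$ differ from each other in only two coordinates, and by at most $2(d+1)$ in each. By Lemma~\ref{lem:binom}(i),(ii), their weights have a positive common multiple $m_E$ that is at most $k^{O(d)}$ times each of them. Thus $m_EE(j)/W(j)$ is always an integer of absolute value at most $k^{O(d)}$.

By Claim~\ref{cl:span} we may write $z-y_0=\sum_Ec_Em_EE$. Let $c'_E$ be a multiple of $2^{-L}$ nearest to $c_E$, and define
$$
y=y_0+\sum_Ec'_Em_EE\qquad\text{and}\qquad x=y/W .
$$
Then $x$ is supported on $\Omega$ and takes values in $2^{-L}\Z$. Every profile lies in the support of at most $2Q(d+2)$ elementary differences. Hence, by~\eqref{eq:scales},
$$
\left|x(j)-\frac{z(j)}{W(j)}\right|\le2Q(d+2)\,k^{O(d)}\,2^{-L}=o(1).
$$
Together with~\eqref{eq:z}, this gives $0\le x\le1$. Finally, $y\sim y_0\sim y^*$, so~\eqref{eq:key} follows from~\eqref{eq:PN} and~\eqref{eq:ystar}. This completes the proof of Lemma~\ref{lem:key}, and with it the proof of Theorem~\ref{thm:design}.
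\end{proof}

\section{When $\ell=1$: Proof of Theorem~\ref{thm:one}}\label{sec:one}

The parameters of Section~\ref{sec:prelim} are no longer in force. Put $h=k-r=\varepsilon k$.

\subsection{The lower bound}

We may assume that $\varepsilon\le1/144$, as otherwise the bound is negative. Put
$$
M=\lceil\varepsilon^{-1/2}\rceil,\qquad m=\lfloor k/M\rfloor,\qquad\delta=\frac{\log(1/\varepsilon)}M .
$$
Since $k\sqrt\varepsilon=h/\sqrt\varepsilon\ge12$, we have $m\ge k\sqrt\varepsilon/2$, and hence $h/m\le2\sqrt\varepsilon\le1/6$.

Let $n\ge k$. Form a random family $\cF$ by including each $(m-h)$-subset of $\{1,\dots,n\}$ independently with probability $\delta/\binom mh$. For a set $S=\{s_1<s_2<\dots\}$ write
$$
B_i(S)=\{s_{(i-1)m+1},\dots,s_{im}\}\qquad\text{and}\qquad F_i(S)=\{s_{(i-1)m+1},\dots,s_{im-h}\}.
$$
Let an $r$-set $S$ be an edge of $G$ if, for some $1\le i\le M$, we have $F_i(S)\in\cF$ and none of $B_1(S),\dots,B_{i-1}(S)$ contains a member of $\cF$. These sets are defined because $Mm-h\le r$ and $h\le m$.

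Fix a $k$-set $A=\{a_1<\dots<a_k\}$, and call $B_1(A),\dots,B_M(A)$ its \emph{blocks}. Consider the following three events.
\begin{itemize}
\item[(a)] Some block contains a member of $\cF$.
\item[(b)] The first such block, if there is one, contains only one member of $\cF$.
\item[(c)] Every member of $\cF$ inside a block contains both the first and the last element of that block.
\end{itemize}
The numbers of members of $\cF$ in the blocks are independent binomial variables with mean $\delta$. Hence (a) fails with probability at most $e^{-\delta M}=\varepsilon$. Such a variable $Y$ satisfies $\Pb(Y\ge2)\le\delta\,\Pb(Y\ge1)$, so (b) fails with probability at most $\delta\le\sqrt\varepsilon\log(1/\varepsilon)$. By a union bound, (c) fails with probability at most $M\delta\cdot2h/m\le4\sqrt\varepsilon\log(1/\varepsilon)$. Averaging over $A$, we can fix $\cF$ so that all three events hold for at least a $1-6\sqrt\varepsilon\log(1/\varepsilon)$ fraction of the $k$-sets. The lower bound now follows from the next claim.

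\begin{claim}
If (a), (b) and (c) hold, then $e(A)=1$.
\end{claim}

\begin{proof}
Let $B_{i^*}(A)$ be the first block containing a member of $\cF$, and let $F$ be that member. Then $S^*=(A\setminus B_{i^*}(A))\cup F$ is an edge, with witness $i^*$.

Conversely, let $S\subseteq A$ be an edge with witness $i$. Since $S$ omits $h$ elements of $A$, we have $a_q\le s_q\le a_{q+h}$ for all $q$. Hence $F_i(S)\subseteq B_i(A)$, and (c) gives $s_{(i-1)m+1}=a_{(i-1)m+1}$ and $s_{im-h}=a_{im}$. This means that all omitted elements lie in $B_i(A)$. In particular $B_{i'}(S)=B_{i'}(A)$ for $i'<i$, so $i=i^*$. By (b) we have $F_i(S)=F$, and therefore $S=S^*$.
\end{proof}

\subsection{The upper bound}

Put $\alpha=\ind_r(k,1)$. If $\alpha\le2/e$, there is nothing to prove. By~\eqref{eq:FS} we may thus assume that $\alpha>2/e$ and $r>k/2$. Take an $n$-vertex $r$-graph with $\Pb(X_{G,k}=1)\ge\alpha$, and let $a_1,\dots,a_k$ be a uniformly random sequence of distinct vertices. For $i\in\{k-1,k\}$ let $\mathcal E_i$ be the event that $\{a_1,\dots,a_{k-2},a_i\}$ contains an edge through $a_i$.

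Given that $\{a_1,\dots,a_k\}$ spans exactly one edge, the positions of its vertices in the sequence form a uniformly random $r$-set. Hence
$$
\Pb(\mathcal E_{k-1})\ge\alpha\cdot\frac{r(k-r)}{k(k-1)}\ge\frac{\alpha\varepsilon}2\ge\frac\varepsilon e .
$$
Given $a_1,\dots,a_{k-2}$, the two events have the same probability and are independent up to an error $o_n(1)$. By Cauchy--Schwarz, both occur with probability at least $\varepsilon^2/e^2-o_n(1)$. In that case $\{a_1,\dots,a_k\}$ spans at least two edges. Letting $n\to\infty$, we obtain $1-\alpha\ge\varepsilon^2/e^2\ge\varepsilon^2/8$, which completes the proof of Theorem~\ref{thm:one}.

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The critical uniformity}
We have not determined the smallest uniformity at which the bound $1/e$ fails, and we do not expect the exponent $3/4$ to be optimal. It arises as follows, ignoring logarithms. If each colour has about $t$ vertices in $A$, then the colour counts fluctuate by $\sqrt t$, and interpolation requires $rt/k\ge\sqrt t$. Rounding needs about $\sqrt t$ exact halvings, and each halving uses about $\sqrt t$ colours. This forces $k/t\ge t$, and so $r\ge k^{3/4}$.

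With a fixed number $q$ of colours there are about $r^{q-1}$ unknowns, and about $k^{(q-1)/2}$ equations whose coefficients have $O(r\log k)$ digits. This count is only a heuristic, but it suggests the following.

\begin{conj}
For every $\varepsilon>0$ and every $r=r(k)$ with $k^{1/2+\varepsilon}\le r<k$, the maximum of $\ind_r(k,\ell)$ over non-trivial $\ell$ tends to $1$ as $k\to\infty$.
\end{conj}

\subsection*{Dense examples}
The value of $\ell$ in Theorem~\ref{thm:design} satisfies $\ell/\binom kr=\exp(-k^{1/2+o(1)})$, because we only use profiles in which every $u_b$ is odd. It would be interesting to know whether $\ell/\binom kr$ can be kept away from $0$ and $1$ when $r=o(k)$. For $k=2r$ there is a simple dense example with probability $1/2$. Fix half of the vertices, and take as edges the $r$-sets that meet this half in an odd number of vertices. If $A$ also meets it in an odd number of vertices, then exactly one of $S$ and $A\setminus S$ is an edge for every $r$-set $S\subseteq A$.

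\subsection*{Inducibility}
Theorem~\ref{thm:design} controls the number of edges in a random $k$-set, but not its isomorphism type. Our results therefore leave open whether the Large Inducibility Conjecture holds for all $r=o(k)$. One may also ask for the supremum of the constants $c$ such that $\ind_r(k,1)\to1/e$ whenever $r\le ck$. By Theorem~\ref{thm:one}, it is less than $1$.

\begin{thebibliography}{99}

\bibitem{AHKT} N.~Alon, D.~Hefetz, M.~Krivelevich and M.~Tyomkyn, Edge-statistics on large graphs, \emph{Combinatorics, Probability and Computing} 29 (2020), 163--189.

\bibitem{FS} J.~Fox and L.~Sauermann, A completion of the proof of the Edge-statistics Conjecture, \emph{Advances in Combinatorics} (2020), Paper No.~4.

\bibitem{GJ} J.~E.~Graver and W.~B.~Jurkat, The module structure of integral designs, \emph{Journal of Combinatorial Theory, Series A} 15 (1973), 75--90.

\bibitem{Gre} A.~Grebennikov, Optimal bound for the polynomial Littlewood--Offord problem, arXiv:2610.08708.

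\bibitem{GK} A.~Grebennikov and M.~Kwan, Edge-statistics beyond $1/e$, arXiv:2510.24691.

\bibitem{JKMT} V.~Jain, M.~Kwan, D.~Mubayi and T.~Tran, The edge-statistics conjecture for hypergraphs, arXiv:2505.03954.

\bibitem{Kee} P.~Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{KLP} G.~Kuperberg, S.~Lovett and R.~Peled, Probabilistic existence of regular combinatorial structures, \emph{Geometric and Functional Analysis} 27 (2017), 919--972.

\bibitem{KS} M.~Kwan and L.~Sauermann, Resolution of the quadratic Littlewood--Offord problem, \emph{Compositio Mathematica} 161 (2025), 3089--3139.

\bibitem{KST} M.~Kwan, B.~Sudakov and T.~Tran, Anticoncentration for subgraph statistics, \emph{Journal of the London Mathematical Society} 99 (2019), 757--777.

\bibitem{LRSY} A.~Lenz, C.~Rashtchian, P.~H.~Siegel and E.~Yaakobi, Covering codes using insertions or deletions, \emph{IEEE Transactions on Information Theory} 67 (2021), 3376--3388.

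\bibitem{MMNT} A.~Martinsson, F.~Mousset, A.~Noever and M.~Truji\'c, The edge-statistics conjecture for $\ell\ll k^{6/5}$, \emph{Israel Journal of Mathematics} 234 (2019), 677--690.

\bibitem{Pik} O.~Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, arXiv:2406.07443.

\bibitem{PG} N.~Pippenger and M.~C.~Golumbic, The inducibility of graphs, \emph{Journal of Combinatorial Theory, Series B} 19 (1975), 189--203.

\bibitem{Wil} R.~M.~Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Mathematica} 4 (1973), 207--215.

\end{thebibliography}

\end{document}
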